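\documentclass[12pt,letterpaper]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\title{The Exact Cost of Renegotiation in Repeated Cheap Talk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A Sender repeatedly advises a Receiver, and the two can renegotiate. Kivinen and Kuzmics show, under two assumptions on preferences, that the Receiver must then forgo part of his first-best payoff. We determine exactly how much, in every game of their model and without either assumption. Unless the game satisfies an explicit balance condition, the supremum of his weakly renegotiation-proof payoffs lies where the Pareto frontier meets the value of a menu design problem, and efficient equilibria approach it. If the game is balanced, repetition sustains only one-shot equilibria. We obtain necessary and sufficient conditions for the Receiver's loss to be positive and for an efficient renegotiation-proof equilibrium to exist. A three-state game has no such equilibrium. With quadratic preferences and bias $b$, the loss is at most $|b|^2/4$ in any dimension, and this bound is asymptotically exact as $b\to0$ for every prior with a density.
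\end{abstract}

\section{Introduction}

A decision-maker who consults the same expert again and again can try to keep her honest by threatening to stop listening. This threat hurts him as well, and two people who are already in conversation can agree to drop it. How much must he concede to the expert if only threats that survive renegotiation are available?

\citet{KK}, henceforth KK, study this question in repeated cheap talk games, using the weakly renegotiation-proof (WRP) equilibria of \citet{FM}. They assume that the Receiver has a unique best action in each state, a different one in different states, and that there is some conflict of interest. Their main theorem states that the Receiver then falls short of his first-best payoff by at least some $\eta>0$, whatever the discount factor. The constant $\eta$ comes from a compactness argument and is not identified. KK compute the Receiver's best efficient WRP payoff in three applications, and they leave open whether an efficient WRP equilibrium always exists.

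Our main result (Theorem \ref{thm:main}) identifies the largest possible $\eta$ in every game of their model. It uses two functions of the Receiver's payoff $r$. The first, $f(r)$, is the Sender's payoff on the Pareto frontier. The second, $g(r)$, is the least that a menu of lotteries over actions can be worth to the Sender if it is worth at least $r$ to the Receiver. No WRP equilibrium gives the Receiver more than
\[
r^*=\max\{r: g(r)\le f(r)\}.
\]
This upper bound follows quickly from the known necessary conditions. The work lies in deciding when it can be approached, because the Receiver must also be punished credibly when he fails to compromise.

The answer is a dichotomy. Either efficient WRP equilibria approach $r^*$, or the game is \emph{balanced}, in which case every WRP equilibrium consists of one-shot equilibria with a common payoff. Thus the need to discipline the Receiver either costs him nothing or removes all gains from repetition.

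Three consequences follow. First, KK's conclusion holds if and only if $g$ exceeds $f$ at the Receiver's first-best payoff. Second, an efficient WRP equilibrium exists if and only if the game is unbalanced or has an efficient one-shot equilibrium. Third, the answer to KK's existence question is negative: in a three-state game satisfying both of their assumptions, every WRP equilibrium yields the babbling payoffs. For games with infinitely many states we also determine the closure of the whole WRP payoff set (Theorem \ref{thm:set}).

Section \ref{sec:model} contains the model and preliminary lemmas, and Section \ref{sec:main} the main result. Section \ref{sec:app} gives three applications. Section \ref{sec:disc} discusses monitoring and persistent states, and Section \ref{sec:concl} concludes. Longer proofs are in the Appendix.

\subsection{Related literature}

The stage game is that of \citet{CS}, and the closest work is KK. \citet{FM} give necessary conditions for WRP payoffs, and sufficient conditions in which some of the inequalities are strict; see \citet{GKS} for a correction. Our Lemmas \ref{lem:nec} and \ref{lem:suff} are versions of these conditions and of KK's Lemma 4. Our contribution is to resolve the cases that lie between them. \citet{EM} prove that efficient WRP equilibria exist in generic finite two-player games. Their theorem does not cover nongeneric or infinite games, and it does not identify either player's best payoff.

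Describing the Sender's punishment by a menu reformulates KK's Lemma 5 in the language of delegation \citep{Hol}. That the value of a menu of lotteries is linear under mixtures is familiar from \citet{DLR}. The Receiver's punishment is a constrained information design problem. Such problems can require one more message than there are states \citep{LT}. KK's model has no such spare message, and Lemma \ref{lem:finite} shows that the Receiver's supremum can be approached without it. Our counterexample has a cyclic state space, an idea used for one-shot cheap talk by \citet{Fil}. \citet{RSV}, \citet{MS}, and \citet{Jain} study dynamic cheap talk without renegotiation.

\section{Model}\label{sec:model}

We use the model of KK. We describe the stage game, introduce the objects from which punishments are built, and then turn to the repeated game.

\subsection{The Cheap Talk Stage Game}

The state space $\Theta$ and the action space $A$ are compact metric spaces, and the message space is $M=\Theta$. The prior $\mu$ has full support, and $\E$ denotes expectation under $\mu$. The Sender (she) and the Receiver (he) have continuous utilities $u_S,u_R:A\times\Theta\to\R$, extended linearly to lotteries $\alpha\in\Delta(A)$. Strategies are measurable maps $\sigma:\Theta\to\Delta(M)$ and $\rho:M\to\Delta(A)$, with expected payoffs $u(\sigma,\rho)=(u_S(\sigma,\rho),u_R(\sigma,\rho))$. We write $\tau$ for truth-telling and $\sigma_0$ for a strategy that always sends the same message.

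Any distribution on $A\times\Theta$ with marginal $\mu$ is induced by some $(\tau,\rho)$. The set $\F$ of stage game payoffs is therefore compact and convex. A point of $\F$ is \emph{efficient} if no other point of $\F$ is at least as large in both coordinates. The first-best and minmax payoffs are
\[
\hat u_i=\E\max_a u_i(a,\theta),\qquad
\bar u_R=\max_a\E u_R(a,\theta),\qquad
\bar u_S=\min_a\E u_S(a,\theta).
\]
Fix an action $a_0$ attaining $\bar u_R$. In the \emph{babbling equilibrium} the Sender plays $\sigma_0$ and the Receiver answers every message with $a_0$. We denote its payoff by $v^0$.

\subsection{Menus and Experiments}

A \emph{menu} is a nonempty compact set $K\subseteq\Delta(A)$. For $i\in\{S,R\}$ let
\[
V_i(K)=\E\max_{\alpha\in K}u_i(\alpha,\theta),\qquad
W_i(\sigma)=\max_\rho u_i(\sigma,\rho).
\]
So $V_i(K)$ is what player $i$ would get by choosing from $K$ with full information. Likewise, $W_i(\sigma)$ is what $i$ would get by choosing freely after seeing only the message. Both pointwise choices can be made measurably, by the measurable maximum theorem, and $W_i$ is convex in $\sigma$. Write $V=(V_S,V_R)$ and $W=(W_S,W_R)$, and let $\K$ and $\I$ be the ranges of $V$ and $W$. The best deviation payoffs at $(\sigma,\rho)$ are $c_S(\rho)=\sup_{\sigma'}u_S(\sigma',\rho)$ for the Sender and $W_R(\sigma)$ for the Receiver.

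\begin{lemma}\label{lem:menus}
\textup{(a)} The set $\K$ is compact and convex.

\textup{(b)} For each $(\sigma,\rho)$ there is a menu $K$ with $V_R(K)\ge u_R(\sigma,\rho)$ and $V_S(K)=c_S(\rho)$. For each menu $K$ there is a $\rho$ with $u_R(\tau,\rho)=V_R(K)$ and $c_S(\rho)\le V_S(K)$.

\textup{(c)} If $\Theta$ is infinite, $\I$ is convex.
\end{lemma}

\begin{proof}
(a) Menus form a compact space in the Hausdorff metric, $V$ is continuous on it, and $V(tK+(1-t)K')=tV(K)+(1-t)V(K')$.

(b) Given $\rho$, let $K$ be the closure of $\rho(M)$. Then $u_i(\sigma',\rho)\le V_i(K)$ for all $\sigma'$, and the Sender can approach $V_S(K)$ by choosing from finite subsets of $\rho(M)$. Given $K$, let $\rho(m)$ maximize $u_R(\cdot,m)$ over $K$.

(c) An infinite $M$ splits into two Borel sets, each Borel isomorphic to $M$. Playing a copy of $\sigma$ on the first with probability $t$, and a copy of $\sigma'$ on the second otherwise, yields $tW(\sigma)+(1-t)W(\sigma')$.
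\end{proof}

\subsection{The Repeated Game and Weak Renegotiation-Proofness}

States are drawn independently across periods. In each period the players choose stage game strategies. They then observe $\sigma$ and the joint distribution of states and actions induced by $(\sigma,\rho)$. Payoffs are discounted averages with discount factor $\delta\in(0,1)$.

\begin{definition}[\citealp{FM}]
A subgame perfect equilibrium is \emph{WRP} if none of its continuation equilibria gives both players strictly more than another of its continuation equilibria.
\end{definition}

A \emph{WRP payoff} is the payoff of a WRP equilibrium for some $\delta$. A payoff is \emph{WRP for $\delta\to1$} if it is the payoff of a WRP equilibrium for every $\delta$ close enough to one. Define the closed sets
\begin{align*}
P_S&=\{v:\ w_S\le v_S\text{ and }w_R\ge v_R\text{ for some }w\in\K\},\\
P_R&=\{v:\ w_S\ge v_S\text{ and }w_R\le v_R\text{ for some }w\in\operatorname{cl}\I\},
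\end{align*}
and let $\Phi=\F\cap P_S\cap P_R$. The next two lemmas adapt the arguments of \citet{FM}. They are proved in the Appendix.

\begin{lemma}\label{lem:nec}
Every WRP payoff lies in $\Phi$.
\end{lemma}

\begin{lemma}\label{lem:suff}
Let $p$ be a stage game profile with payoff $v$, and let $J\subseteq\{S,R\}$. Suppose that for each $i\in J$ there is a profile $p^i$ at which the best deviation payoff of $i$ is less than $v_i$ and the other player, $j$, gets at least $v_j$. Suppose also that any player outside $J$ is best responding at $p$ and at each $p^i$. Then $v$ is WRP for $\delta\to1$.
\end{lemma}

Call $\sigma$ a \emph{threat at $v$} if $W_S(\sigma)>v_S$ and $W_R(\sigma)<v_R$. A threat, paired with the Sender's favorite response to it, can serve as $p^R$ in Lemma \ref{lem:suff}.

\section{Main Result}\label{sec:main}

Let $r_0=\max\{r:(\hat u_S,r)\in\F\}$ and define
\begin{align*}
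f(r)&=\max\{s:(s,r)\in\F\} &&\text{for }r_0\le r\le\hat u_R,\\
g(r)&=\min\{V_S(K):V_R(K)\ge r\} &&\text{for }r\le\hat u_R.
\end{align*}
Since $\F$ and $\K$ are compact and convex, $f$ is continuous, concave, and strictly decreasing, while $g$ is continuous, convex, and nondecreasing. The efficient payoffs are the points $(f(r),r)$. As $g\le\hat u_S=f(r_0)$, we can define
\[
r^*=\max\{r\in[r_0,\hat u_R]:g(r)\le f(r)\},\qquad s^*=f(r^*),\qquad v^*=(s^*,r^*).
\]

\begin{definition}
A cheap talk game is \emph{balanced} if there is a $\kappa>0$ such that
\begin{equation}\label{eq:bal}
W_S(\sigma)-\kappa W_R(\sigma)\le V_S(K)-\kappa V_R(K)\quad\text{for all $\sigma$ and all menus $K$.}
\end{equation}
\end{definition}

In a balanced game the two players' payoffs can be scaled so that withholding information never hurts the Receiver more than the Sender, and withholding actions never hurts the Sender more than the Receiver. This is demanding. Let $a^*(\theta)$ be the set of the Receiver's best actions in state $\theta$, and let $A^*=\bigcup_\theta a^*(\theta)$. Taking $\sigma=\tau$ and $K=A^*$ in \eqref{eq:bal} shows that $A^*$ must contain a best action of the Sender for every state. Taking $\sigma=\sigma_0$ and $K=\{a_0\}$ shows that $a_0$ must also be the Sender's best action under the prior.

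\begin{theorem}\label{thm:main}
Consider any cheap talk game.
\begin{enumerate}
\item[\textup{(i)}] For every $\delta\in(0,1)$, every WRP payoff satisfies $v_R\le r^*$.
\item[\textup{(ii)}] If the game is not balanced, or if $r^*=\hat u_R$, then $v^*$ is the limit of a sequence of efficient payoffs that are WRP for $\delta\to1$.
\item[\textup{(iii)}] If the game is balanced, then for every $\delta\in(0,1)$ the WRP payoffs are exactly the Nash equilibrium payoffs of the stage game.
\end{enumerate}
\end{theorem}

Let $\eta^*=\hat u_R-\sup\{v_R:v\text{ is a WRP payoff}\}$. This is the optimal constant in KK's Theorem 1. By Theorem \ref{thm:main},
\[
\eta^*=\begin{cases}
\hat u_R-r^*&\text{if the game is not balanced,}\\
\hat u_R-\sup\{v_R:v\text{ is a stage game Nash payoff}\}&\text{if it is balanced.}
\end{cases}
\]

The proof is in the Appendix. Its main step is as follows. Just below $r^*$ on the frontier the Sender can be punished, so it is enough to find a threat at $v^*$. Suppose there is none and $\I$ is convex. Then $\K$ is bounded by one line through $v^*$, and $\I$ is bounded from the opposite side by another. The full menu is worth as much as full information, which ranks the two slopes. Comparing the menu $\{a_0\}$ with no information ranks them the other way. So the lines coincide and the game is balanced. With finitely many states $\I$ need not be convex, and a separate argument is needed to economize on messages.

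KK's Assumption 1 says that each $a^*(\theta)$ is a singleton and that $a^*$ is one-to-one. Their Assumption 2, \emph{minimal conflict}, says that $u_S(a^*(\theta),\theta)<\max_{a\in A^*}u_S(a,\theta)$ with positive probability. The following corollary replaces both by an exact condition.

\begin{corollary}\label{cor:gap}
In any cheap talk game, $\eta^*>0$ if and only if $g(\hat u_R)>f(\hat u_R)$. If each $a^*(\theta)$ is a singleton, this condition is equivalent to minimal conflict.
\end{corollary}

\begin{proof}
The condition says that $r^*<\hat u_R$, so the first claim follows from parts (i) and (ii). By continuity and full support, $V_R(K)=\hat u_R$ if and only if $K$ contains a lottery over $a^*(\theta)$ for every $\theta$. Also $f(\hat u_R)=\E\max_{a\in a^*(\theta)}u_S(a,\theta)$. With unique best actions the condition therefore reads $\E\max_{a\in A^*}u_S(a,\theta)>\E u_S(a^*(\theta),\theta)$.
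\end{proof}

Parts (ii) and (iii) also settle the existence question.

\begin{corollary}\label{cor:exist}
An efficient WRP payoff exists if and only if the game is not balanced or the stage game has an efficient Nash equilibrium.
\end{corollary}

With infinitely many states, the dichotomy extends to all payoffs.

\begin{theorem}\label{thm:set}
If $\Theta$ is infinite and the game is not balanced, the payoffs that are WRP for $\delta\to1$ are dense in $\Phi$. Hence the closure of the set of WRP payoffs is the convex set $\Phi$.
\end{theorem}

\section{Applications}\label{sec:app}

\subsection{A Three-State Game}

Let $\Theta=A=\{0,1,2\}$, with addition modulo $3$. The Receiver gets $1$ if $a=\theta$, the Sender gets $1$ if $a=\theta+1$, and payoffs are $0$ otherwise. Both of KK's assumptions hold. The Pareto frontier is the segment from $(1,0)$ to $(0,1)$.

\begin{proposition}\label{prop:three}
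Under the uniform prior the only WRP payoff is $(\frac13,\frac13)$, so no WRP equilibrium is efficient. Under every other full support prior, the supremum of the Receiver's WRP payoffs is at least $\frac12$.
\end{proposition}

\begin{proof}
For every $\sigma$ we have $W_S(\sigma)=W_R(\sigma)$, since both equal the highest probability of guessing the state from the message. With $q_a=\max_{\alpha\in K}\alpha(a)$, we have $V_R(K)=\sum_a\mu(a)q_a$ and $V_S(K)=\sum_a\mu(a-1)q_a$. The menu of all lotteries that put at most $\frac12$ on each action shows that $r^*\ge\frac12$ for every prior.

If $\mu$ is uniform, \eqref{eq:bal} holds with $\kappa=1$. Conversely, suppose \eqref{eq:bal} holds. The pair $(\sigma_0,\Delta(A))$ gives $\kappa\le1$. The pairs $(\tau,\{a\})$ give $1-\kappa\le\mu(a-1)-\kappa\mu(a)$, and summing over $a$ gives $\kappa\ge1$. Thus $\kappa=1$ and $\mu(a-1)\ge\mu(a)$ for all $a$, so $\mu$ is uniform. Theorem \ref{thm:main}(ii) now yields the second claim.

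By Theorem \ref{thm:main}(iii), it remains to show that in any stage game equilibrium $(\sigma,\rho)$ all messages in use lead to the same lottery. Let $q_a=\max_m\rho(a|m)$. If $m$ is used and $\rho(a|m)>0$, then the Receiver's optimality implies that type $a$ sends $m$ with positive probability. The Sender's optimality then gives $\rho(a+1|m)=q_{a+1}$. If all $q_a$ are positive, going around the cycle gives $\rho(\cdot|m)=q$ for every used $m$. Otherwise rotate labels so that $q_2=0$. If no used message leads to action $0$, action $1$ is always taken. If some used message does, then $q_1<1$. In that case every message leads to action $0$ with positive probability, so $\rho(1|m)=q_1$ for every used $m$.
\end{proof}

The exception for balanced games in Theorem \ref{thm:main} is therefore necessary, and the Receiver's value can be discontinuous in the prior.

\subsection{Quadratic Preferences}

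Let $\Theta$ be a compact subset of a Euclidean space, and let $u_R=-|a-\theta|^2$ and $u_S=-|a-\theta-b|^2$ with $b\neq0$. Let $A$ be any compact convex set containing $\Theta$ and $\Theta+b$. The efficient outcomes are $a=\theta+\lambda b$ for $\lambda\in[0,1]$, with payoffs $(-(1-\lambda)^2|b|^2,-\lambda^2|b|^2)$. KK show in one dimension that efficient WRP outcomes exist and have $\lambda\le\frac12$, and they compute the range of $\lambda$ for the uniform prior.

\begin{proposition}\label{prop:quad}
In every dimension and for every prior, $0<\eta^*\le|b|^2/4$. For every fixed prior with a density, $\eta^*/|b|^2\to\frac14$ as $b\to0$.
\end{proposition}

The proof is in the Appendix. When the bias is small, the Receiver must meet the Sender almost exactly halfway, whatever the density.

\subsection{State-independent Sender Preferences}\label{sec:transparent}

\begin{proposition}\label{prop:transparent}
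Suppose that $u_S$ depends only on $a$. Then $\eta^*=\hat u_R-r^*$ and efficient WRP payoffs exist. Moreover, $\eta^*>0$ if and only if
\[
\sup_\theta\min_{a\in a^*(\theta)}u_S(a)>\E\max_{a\in a^*(\theta)}u_S(a).
\]
\end{proposition}

\begin{proof}
Here $W_S\equiv\hat u_S$. If the game is balanced, \eqref{eq:bal} applied to $(\sigma_0,\Delta(A))$ gives $\bar u_R=\hat u_R$. Since babbling is WRP, it follows that $r^*=\hat u_R$. So Theorem \ref{thm:main}(ii) always applies. The largest menu with $V_S\le s$ is the cap $K_s=\{\alpha:u_S(\alpha)\le s\}$. The two sides of the displayed inequality are therefore $g(\hat u_R)$ and $f(\hat u_R)$.
\end{proof}

In KK's binary game, $\Theta=A=\{0,1\}$, the Sender gets $a$, and the Receiver gets $1$ if $a=\theta$ and $0$ otherwise. Let $q=\mu(0)$. Then $V_R(K_s)=q+(1-q)s$ and $f(r)=2-q-r$. Hence $\eta^*=q(1-q)/(2-q)$, in agreement with their Proposition 1.

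\section{Discussion}\label{sec:disc}

\subsection{Observability of Strategies}

Suppose that only the realized state, message, and action are observed after each period. The proof of Lemma \ref{lem:nec} is unaffected, and so are parts (i) and (iii) of Theorem \ref{thm:main}.

Part (ii) does rely on KK's baseline assumption that lotteries are observable. Consider the binary game, and let $(s,r)$ be as in the proof of Lemma \ref{lem:nec}. If $s=1$, action $1$ is always taken. If $s<1$, that proof gives continuation equilibria with payoffs arbitrarily near $(s,r)$ whose first period has $c_S(\rho)<1$. Action $0$ then has positive probability after every message. As his lottery is unobserved, the Receiver loses nothing by taking action $0$ for sure in that period, so $r\le(1-\delta)q+\delta r$. In both cases he gets at most $\max\{q,1-q\}=\bar u_R$.

\subsection{Persistent States}

KK expect their conclusion to survive when states are correlated over time. Menus give a short proof when past states are public. Let states follow a Markov chain on a finite set $\Theta$, with strictly positive transition matrix $\Pi$ and stationary distribution $\mu$. Each period starts with the previous state commonly known, and $\theta_{-1}$ is drawn from $\mu$. Let WRP compare only those continuation equilibria that follow the same previous state.

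\begin{proposition}\label{prop:markov}
If each $a^*(\theta)$ is a singleton and minimal conflict holds, then the Receiver's ex ante WRP payoffs are bounded away from $\hat u_R$, uniformly in $\delta$.
\end{proposition}

The proof is in the Appendix.

\section{Conclusion}\label{sec:concl}

We have determined the Receiver's supremum WRP payoff in every repeated cheap talk game with independent states and observable strategies. In unbalanced games it depends only on the Pareto frontier and on the cheapest menu for punishing the Sender. In balanced games it is his one-shot value. We have not determined the exact value when lotteries are unobservable or states are persistent.

\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:nec}}

Let $v$ be the payoff of a WRP equilibrium, and let $C\subseteq\F$ be the closure of its set of continuation payoffs. No point of $C$ is strictly larger than another in both coordinates. Let $s=\min_{w\in C}w_S$ and $r=\max_{w\in C}w_R$. Then $(s,r)\in C$, since otherwise a point attaining $r$ would strictly dominate a point attaining $s$.

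Fix $\epsilon>0$ and take a continuation equilibrium whose payoff is within $(1-\delta)\epsilon$ of $(s,r)$. Let $(\sigma,\rho)$ be its first-period profile. All continuation payoffs lie in $C$, and the Sender has no profitable deviation, so
\[
r-(1-\delta)\epsilon\le(1-\delta)u_R(\sigma,\rho)+\delta r,\qquad
s+(1-\delta)\epsilon\ge(1-\delta)c_S(\rho)+\delta s.
\]
Thus $u_R(\sigma,\rho)\ge v_R-\epsilon$ and $c_S(\rho)\le v_S+\epsilon$. Lemma \ref{lem:menus} gives $v\in P_S$. Exchanging the players' roles gives, for each $\epsilon>0$, a profile with $W_S(\sigma)\ge u_S(\sigma,\rho)\ge v_S-\epsilon$ and $W_R(\sigma)\le v_R+\epsilon$. Hence $v\in P_R$.\qed

\subsection{Proof of Lemma \ref{lem:suff}}

For $i\in J$, let $c_i<v_i$ be the best deviation payoff of $i$ at $p^i$. The punishment of $i$ consists of $T_i$ periods of $p^i$, followed by $p$ forever. It gives $i$ the payoff $x_i=(1-\delta^{T_i})u_i(p^i)+\delta^{T_i}v_i$. As $T_i$ grows, $x_i$ falls from $v_i$ toward $u_i(p^i)\le c_i$ in steps of size at most $(1-\delta)(v_i-u_i(p^i))$. For $\delta$ near one we can thus choose $T_i$ with $c_i<x_i<(c_i+v_i)/2$.

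Play begins with $p$ forever. A deviation is attributed to the Sender if her strategy is not as prescribed. Otherwise it is attributed to the Receiver if the outcome distribution is not as prescribed. A deviation attributed to $i\in J$ starts or restarts the punishment of $i$. In all other cases play continues on schedule.

A player outside $J$ always best responds and cannot affect future play. An undetected deviation does not change payoffs. During $i$'s own punishment, conforming gives $i\in J$ at least $x_i$, while a detected deviation gives at most $(1-\delta)c_i+\delta x_i<x_i$. At other histories, conforming gives at least $v_i$, while a detected deviation gives at most $(1-\delta)\hat u_i+\delta(c_i+v_i)/2$. This is below $v_i$ for $\delta$ near one. So the profile is subgame perfect.

All continuation payoffs lie on the segments from $v$ to $u(p^i)$, $i\in J$. Moving from $v$ toward $u(p^i)$ lowers the payoff of $i$ and weakly raises that of the opponent. Hence no two continuation payoffs are strictly ranked.\qed

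\subsection{Proof of Theorem \ref{thm:main}}

\emph{Part (i).} Let $v$ be a WRP payoff. If $v_R\ge r_0$, Lemma \ref{lem:nec} gives $g(v_R)\le v_S\le f(v_R)$, so $v_R\le r^*$. Otherwise $v_R<r_0\le r^*$.

\medskip
\noindent\emph{Part (iii).} Let $c$ lie between the supremum of the left side of \eqref{eq:bal} and the infimum of its right side. Then $v_S-\kappa v_R$ is at least $c$ on $P_S$ and at most $c$ on $P_R$. Continuation equilibria of a WRP equilibrium are themselves WRP, so by Lemma \ref{lem:nec} their payoffs lie on the line $v_S-\kappa v_R=c$. Distinct points of this line are strictly ranked, so all continuation payoffs equal the equilibrium payoff $v$. Current play then has no effect on future payoffs, and the profile at each history is a stage game Nash equilibrium with payoff $v$. Conversely, repeating a stage game Nash equilibrium is WRP.

\medskip
\noindent\emph{Part (ii).} If $r_0=\hat u_R$, then $v^*=(\hat u_S,\hat u_R)$ is feasible and hence a Nash payoff. So assume $r_0<\hat u_R$.

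We first show that $r^*>r_0$. Suppose $g(r_0)=\hat u_S$. The convex function $g$ then attains its maximum at an interior point and is constant. So every single action gives the Sender $\hat u_S$, she is indifferent among all actions in every state, and $r_0=\hat u_R$. This is a contradiction. Hence $g(r_0)<f(r_0)$, which gives $r^*>r_0$ and $s^*<\hat u_S$.

It now suffices to show either that $v^*$ is WRP for $\delta\to1$ or that there is a threat at $v^*$. Indeed, a threat at $v^*$ is also a threat at $(f(r),r)$ for $r$ slightly below $r^*$. For such $r$ we have $g(r)\le g(r^*)\le f(r^*)<f(r)$, so Lemma \ref{lem:menus}(b) supplies a profile $p^S$. By Lemma \ref{lem:suff}, $(f(r),r)$ is WRP for $\delta\to1$.

Babbling is WRP, so part (i) gives $r^*\ge\bar u_R$. There are three cases.

\emph{Case 1: $r^*=\bar u_R$.} If $v^0_S=s^*$, then $v^*=v^0$ is a Nash payoff. Otherwise $g(r^*)\le v^0_S<f(r^*)$, which forces $r^*=\hat u_R$ by continuity. The Receiver is then best responding at any profile with payoff $v^*$. Lemma \ref{lem:suff} applies to $v^*$, with $J=\{S\}$ and babbling as $p^S$.

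\emph{Case 2: $r^*>\bar u_R$, and either $r^*=\hat u_R$ or $s^*\le\bar u_S$.} Let $\sigma_t=t\tau+(1-t)\sigma_0$. Then
\[
W_R(\sigma_t)\le t\hat u_R+(1-t)\bar u_R,\qquad
W_S(\sigma_t)\ge t\hat u_S+(1-t)\bar u_S.
\]
The first inequality is convexity. The second follows by answering each message $m$ with the Sender's best action in state $m$. If $r^*=\hat u_R$, then $\sigma_t$ is a threat at $v^*$ for $t<1$ close to one. If $s^*\le\bar u_S$, it is a threat for small $t>0$.

\emph{Case 3: $\bar u_R<r^*<\hat u_R$ and $\bar u_S<s^*<\hat u_S$.} By hypothesis the game is not balanced. By continuity, $g(r^*)=s^*$. Let $\kappa\ge0$ be a subgradient of $g$ at $r^*$. Since $V_S(K)\ge g(V_R(K))$,
\begin{equation}\label{eq:K}
V_S(K)-s^*\ge\kappa\,(V_R(K)-r^*)\quad\text{for all menus }K.
\end{equation}
Some singleton menu has $V_S=\bar u_S<s^*$, so $\kappa>0$. We claim that
\begin{equation}\label{eq:conv}
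\text{some $w\in\operatorname{conv}\I$ has $w_S>s^*$ and $w_R<r^*$.}
\end{equation}
If not, separation gives $\gamma_S,\gamma_R\ge0$, not both zero, with
\[
\gamma_S(W_S(\sigma)-s^*)\le\gamma_R(W_R(\sigma)-r^*)\quad\text{for all }\sigma.
\]
Since $W_R(\sigma_0)=\bar u_R<r^*$, we have $\gamma_S>0$. With $\kappa'=\gamma_R/\gamma_S$,
\begin{equation}\label{eq:I}
W_S(\sigma)-s^*\le\kappa'(W_R(\sigma)-r^*)\quad\text{for all }\sigma.
\end{equation}
Apply \eqref{eq:K} and \eqref{eq:I} first to $\Delta(A)$ and $\tau$, and then to $\{a_0\}$ and $\sigma_0$:
\begin{gather*}
\kappa(\hat u_R-r^*)\le\hat u_S-s^*\le\kappa'(\hat u_R-r^*),\\
\kappa(\bar u_R-r^*)\le v^0_S-s^*\le W_S(\sigma_0)-s^*\le\kappa'(\bar u_R-r^*).
\end{gather*}
The first line gives $\kappa\le\kappa'$ and the second gives $\kappa\ge\kappa'$. So \eqref{eq:K} and \eqref{eq:I} imply that the game is balanced, a contradiction. This proves \eqref{eq:conv}.

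If $\Theta$ is infinite, Lemma \ref{lem:menus}(c) turns \eqref{eq:conv} into a threat at $v^*$. If $\Theta$ is finite, the following lemma completes the proof.\qed

\begin{lemma}\label{lem:finite}
Let $\Theta$ be finite. Suppose that $\bar u_R<r^*$ and $s^*<\hat u_S$, that \eqref{eq:K} holds for some $\kappa>0$, and that \eqref{eq:conv} holds. Then there is a threat at $v^*$, or $v^*$ is WRP for $\delta\to1$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:finite}}

Suppose that both conclusions fail. Replace $u_S$ by $u_S-s^*$ and $u_R$ by $\kappa(u_R-r^*)$. Then $v^*=0$ is efficient, it is not a Nash payoff, and $V_R\le V_S$.

Let $n=|\Theta|$. An \emph{experiment with $j$ messages} is a list $X=(x_1,\dots,x_j)$ of vectors in $\R^n_+$ that sum to $\one=(1,\dots,1)$. Here $x_m(\theta)$ is the probability of message $m$ in state $\theta$. For $x\in\R^n$ put
\[
U_i(\alpha,x)=\sum_\theta\mu(\theta)x(\theta)u_i(\alpha,\theta),\qquad
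\varphi_i(x)=\max_\alpha U_i(\alpha,x).
\]
The functions $\varphi_i$ are convex and positively homogeneous, $W_i(X)=\sum_m\varphi_i(x_m)$, and $\varphi_R(\one)<0$. A \emph{response} $\rho=(\alpha_1,\dots,\alpha_j)$ yields $u_i(X,\rho)=\sum_mU_i(\alpha_m,x_m)$. If $j\le n$, we regard $(X,\rho)$ as a stage game profile in which unused messages are answered by $\alpha_1$. Every deviation of the Sender is then equivalent to an experiment with $j$ messages.

For every $X$ with at most $n$ messages,
\begin{equation}\label{eq:N}
W_S(X)>0\quad\Longrightarrow\quad W_R(X)>0.
\end{equation}
Otherwise, moving $X$ slightly toward $(\one,0,\dots,0)$ would produce a threat.

By Lemma \ref{lem:menus}(b) and $V_R\le V_S$, we have $u_R(\tau,\rho)\le\max_\sigma u_S(\sigma,\rho)$ for all $\rho$. The function $u_S(\sigma,\rho)-u_R(\tau,\rho)$ is continuous and affine in each argument on compact convex sets. By the minimax theorem, there is a Sender strategy $Q$, which we view as a row-stochastic $n\times n$ matrix, with $u_R(\tau,\rho)\le u_S(Q,\rho)$ for all $\rho$. Apply this to the Receiver strategy that passes the report through $X$ and then uses a response $\rho$. Writing $QX=(Qx_1,\dots,Qx_j)$, we get
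\begin{equation}\label{eq:Q}
u_R(X,\rho)\le u_S(QX,\rho),\qquad\text{and so}\qquad W_R(X)\le W_S(QX).
\end{equation}
In particular, $\varphi_R(\one)\le\varphi_S(\one)$.

We use the standard structure of a finite Markov chain. Let $d$ be a common multiple of the periods of the recurrent classes of $Q$. Then $E=\lim_{t\to\infty}Q^{dt}$ exists. Let $C_1,\dots,C_k$ be the recurrent classes of $Q^d$, and let $e_l(\theta)$ be the probability that the chain $Q^d$ started at $\theta$ is absorbed in $C_l$. The vectors $e_l$ sum to $\one$ and form a basis of the range $L$ of $E$. Moreover, $Q^d$ is the identity on $L$, and $Qe_l=e_{\pi(l)}$ for a permutation $\pi$.

Call an experiment \emph{stable} if all its vectors lie in $L$. The coefficient of $e_l$ in a vector of $L$ is that vector's value on $C_l$. Hence every stable experiment is a garbling of $e=(e_1,\dots,e_k)$, and any payoff it can yield is also the payoff of a response to $e$.

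Steps 1--3 find a stable experiment with only $k-1$ messages and $W_S>0$. Step 4 uses the remaining $n-k+1$ messages to build a threat.

\medskip
\noindent\emph{Step 1. If $X$ has fewer than $n$ messages and $W_S(X)>0$, then $W_S(EX)>0$.}

By \eqref{eq:N}, $W_R(X)>0$. Choose $t\in(0,1)$ so that $Y=(tx_1,\dots,tx_j,(1-t)\one)$ has $W_R(Y)=0$. By \eqref{eq:N}, $W_S(Y)\le W_R(Y)$. Since $\varphi_S(\one)\ge\varphi_R(\one)$, it follows that $W_S(X)\le W_R(X)\le W_S(QX)$. Iterating and passing to the limit gives $W_S(EX)\ge W_S(X)$.

\medskip
\noindent\emph{Step 2. Some response $\rho$ has $u(e,\rho)=0$, and $W_R\ge0$ on the segment from $e$ to $Qe$.}

Let $X$ have at most $n$ messages and let $u(X,\rho)=0$. By \eqref{eq:Q}, $u_S(Y,\rho)\ge0$ for all $Y$ on the segment from $X$ to $QX$. Suppose one such $Y$ has $W_R(Y)<0$. Then $c_S(\rho)\le0$, since otherwise moving $Y$ slightly toward a best response to $\rho$ would produce a threat. So the Sender is best responding at both $(X,\rho)$ and $(Y,\rho)$. Lemma \ref{lem:suff} with $J=\{R\}$ shows that $v^*$ is WRP for $\delta\to1$, a contradiction.

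Thus $W_R\ge0$ on the segment. By the minimax theorem, a single response $\rho'$ satisfies both $u_R(X,\rho')\ge0$ and $u_R(QX,\rho')\ge0$. By \eqref{eq:Q}, $u_S(QX,\rho')\ge0$. Since $0$ is efficient, $u(QX,\rho')=0$.

Some response to $\tau$ has payoff $0$. By induction the same holds for each $Q^t\tau$, and by compactness for $E\tau$. Since $E\tau$ is stable, it holds for $e$. The statement about the segment is the case $X=e$ above.

\medskip
\noindent\emph{Step 3. Some stable experiment with $k-1$ messages has $W_S>0$.}

We have $k\ge2$ because $W_R(e)\ge0>\varphi_R(\one)$. Suppose the claim fails. By Step 1,
\begin{equation}\label{eq:few}
W_S(X)\le0\quad\text{for every experiment $X$ with $k-1$ messages.}
\end{equation}
Let $\rho=(\alpha_1,\dots,\alpha_k)$ satisfy $u(e,\rho)=0$. We will show that $0$ is a Nash payoff, which is a contradiction.

Suppose first that $\pi$ is a transposition, say of $1$ and $2$. The experiment $Z=(e_1+e_2,e_3,\dots,e_k)$ satisfies $QZ=Z$. By Step 2, $W_R(Z)=W_R(\frac12e+\frac12Qe)\ge0$. If $\rho'$ is a best response to $Z$, then \eqref{eq:Q} gives $u_S(Z,\rho')\ge u_R(Z,\rho')\ge0$. By efficiency, $u(Z,\rho')=0$. By \eqref{eq:few}, $(Z,\rho')$ is a Nash equilibrium.

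For all other $\pi$ we first show that $W_S(e)\le0$. If $\pi$ is the identity, \eqref{eq:Q} and efficiency give $W_R(e)\le0$, and then \eqref{eq:N} gives $W_S(e)\le0$. If $\pi$ moves at least three indices, put
\[
G_l=U_S(\alpha_l,e_{\pi(l)})-U_S(\alpha_{\pi(l)},e_{\pi(l)}),\qquad
H_m=\varphi_S(e_m)-U_S(\alpha_m,e_m)\ge0.
\]
By \eqref{eq:Q}, $\sum_lG_l=u_S(Qe,\rho)-u_S(e,\rho)\ge0$, and $G_l=0$ if $\pi(l)=l$. For a moved index $l$, merge the messages $l$ and $\pi(l)$ of $e$ and answer the merged message with $\alpha_l$. Answer all other messages with the Sender's best action. By \eqref{eq:few},
\[
G_l+\sum_{m\notin\{l,\pi(l)\}}H_m\le0.
\]
Sum this over the moved indices. Each $m$ belongs to $\{l,\pi(l)\}$ for at most two values of $l$, so every $H_m$ appears in the sum. Hence all $H_m$ vanish, and $W_S(e)=u_S(e,\rho)=0$.

Since $W_S(e)\le0<W_S(\tau)$, the experiment $e$ is not fully revealing, so $k<n$. Every stable experiment has $W_S\le W_S(e)\le0$. By Step 1, every experiment with $k$ messages then has $W_S\le0$. Also $W_R(e)\le W_S(Qe)=W_S(e)\le0$. So $(e,\rho)$ is a Nash equilibrium.

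\medskip
\noindent\emph{Step 4. There is a threat.}

Let $X^1$ be the experiment from Step 3. By \eqref{eq:N}, $W_R(X^1)>0$, so $k-1\ge2$. A convex function on $L$ is differentiable almost everywhere. After a small perturbation among stable experiments, we may therefore assume that all vectors of $X^1$ are strictly positive and that $\varphi_R|_L$ is differentiable at the first of them.

Let $X^t=tX^1+(1-t)(0,\one,0,\dots,0)$. Since $W_R(X^0)<0<W_R(X^1)$, there is a largest $t_0\in(0,1)$ with $W_R(X^{t_0})=0$. For $t\in(t_0,1]$ we have $W_R(X^t)>0$. Applying \eqref{eq:Q} and \eqref{eq:N} alternately gives $W_S(Q^dX^t)>0$, and $Q^dX^t=X^t$. Hence $X=X^{t_0}=(x_1,\dots,x_{k-1})$ satisfies
\[
W_S(X)\ge0=W_R(X).
\]
The vector $x_1$ is strictly positive, and by homogeneity $\varphi_R|_L$ is differentiable at $x_1$. Let $\ell_i=U_i(\alpha^i,\cdot)$, where $\alpha^i$ attains $\varphi_i(x_1)$. For $h\in L$,
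\begin{equation}\label{eq:diff}
\varphi_S(x_1+h)\ge\varphi_S(x_1)+\ell_S(h),\qquad
\varphi_R(x_1+h)=\varphi_R(x_1)+\ell_R(h)+o(|h|).
\end{equation}
Write $\ell=(\ell_S,\ell_R)$ and $\varphi=(\varphi_S,\varphi_R)$. Note that $\ell(\one)\ne0$, since $\ell_R(\one)\le\varphi_R(\one)<0$.

By \eqref{eq:conv}, there is an experiment $(y_1,\dots,y_N)$, possibly with $N>n$, whose value $w=\sum_m\varphi(y_m)$ satisfies $w_S>0>w_R$. Consider the classes of the vectors $(y_m,\varphi(y_m)-\ell(y_m))$ in the space
\[
(\R^n/L)\times\bigl(\R^2/\R\ell(\one)\bigr),
\]
which has dimension $n-k+1$. Their sum is the class of $(0,w)$. By Carath\'eodory's theorem for cones, there are weights $\lambda_m\ge0$, at most $n-k+1$ of them positive, and a number $\gamma\in\R$ such that
\[
y:=\sum_m\lambda_my_m\in L,\qquad
\sum_m\lambda_m\varphi(y_m)+\ell(\gamma\one-y)=w.
\]
For small $\epsilon>0$, the list
\[
X_\epsilon=\frac1{1+\epsilon\gamma}\Bigl(x_1+\epsilon(\gamma\one-y),\ x_2,\dots,x_{k-1},\ (\epsilon\lambda_my_m)_{\lambda_m>0}\Bigr)
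\]
is an experiment with at most $(k-1)+(n-k+1)=n$ messages. Since $\gamma\one-y\in L$, \eqref{eq:diff} gives
\[
(1+\epsilon\gamma)W_S(X_\epsilon)\ge\epsilon w_S>0,\qquad
(1+\epsilon\gamma)W_R(X_\epsilon)=\epsilon w_R+o(\epsilon)<0.
\]
So $X_\epsilon$ is a threat at $v^*$, contrary to our supposition.\qed

\subsection{Proof of Theorem \ref{thm:set}}

By Lemma \ref{lem:menus}, $P_S$ and $P_R$ are convex, and both have nonempty interior. Let $O=\operatorname{int}P_S\cap\operatorname{int}P_R$. By Lemmas \ref{lem:menus} and \ref{lem:suff}, each point of $O\cap\F$ is WRP for $\delta\to1$. If $O\cap\F$ is nonempty, it is dense in $\Phi$ by convexity. Two cases remain. In both we use that $v^0\in\Phi$.

Suppose $O$ is empty. Separating $P_S$ from $P_R$ gives $\gamma_S,\gamma_R\ge0$, not both zero, with
\[
\gamma_SW_S(\sigma)-\gamma_RW_R(\sigma)\le\gamma_SV_S(K)-\gamma_RV_R(K)\quad\text{for all }\sigma,K.
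\]
As the game is not balanced, one coefficient is zero. If $\gamma_R=0$, then $\hat u_S=\bar u_S$ and the Sender is always indifferent. The strategies $t\tau+(1-t)\sigma_0$, paired with best responses, are then Nash equilibria whose payoffs cover $\Phi=\{\hat u_S\}\times[\bar u_R,\hat u_R]$. If $\gamma_S=0$, then $\hat u_R=\bar u_R$ and $\Phi$ is a segment on which $v_R=\hat u_R$. By Lemma \ref{lem:suff} with $J=\{S\}$, each of its points with $v_S>g(\hat u_R)$ is WRP for $\delta\to1$. These points are dense in $\Phi$ unless $\Phi=\{v^0\}$, in which case there is nothing to prove.

Suppose $O$ is nonempty and disjoint from $\F$. Then some linear functional $\ell$ satisfies $\ell>\max_\F\ell$ on $O$. Hence $\ell\ge\max_\F\ell$ on $\operatorname{cl}O=P_S\cap P_R$. For any $v\in O$, one feasible payoff is strictly better for the Receiver and strictly worse for the Sender, and another is the reverse. So the coefficients of $\ell$ are both positive or both negative. They cannot both be negative, because $(\hat u_S,\hat u_R)\in P_S\cap P_R$ would then force $\F$ to be a single point. So $\Phi$ lies on the strictly decreasing line $\ell=\max_\F\ell$. The midpoint of two distinct points of $\Phi$ would belong to $O\cap\F$. Hence $\Phi=\{v^0\}$.\qed

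\subsection{Proof of Proposition \ref{prop:quad}}

Here $\hat u_S=\hat u_R=0$ and $A^*=\Theta$. A state maximizing $\theta\cdot b$ has $\theta+b\notin A^*$, so the game is not balanced. Let $\lambda$ be the weight corresponding to $v^*$, so that $\eta^*=\lambda^2|b|^2$. Both $W_S(\sigma)$ and $W_R(\sigma)$ equal minus the expected squared distance between the state and its posterior mean. Hence $v_S\le v_R$ on $P_R$, as in KK's Proposition 2. By Theorem \ref{thm:main}(ii), $v^*\in P_R$. So $\lambda\le\frac12$ and $\eta^*\le|b|^2/4$.

By Corollary \ref{cor:gap}, the strict inequality $\eta^*>0$ holds exactly under minimal conflict, that is, when $|\theta'-\theta-b|<|b|$ for some $\theta,\theta'\in\Theta$. The lower bound in the proposition is to be read subject to this condition, which holds, for instance, whenever $\Theta$ has nonempty interior. The upper bound and the limit do not require it.

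Now let the prior have density $\psi$. Take a menu $K$ with $V_R(K)\ge r^*$ and $V_S(K)\le s^*$, and define
\[
D(y)=\min_{\alpha\in K}\int|a-y|^2\,\alpha(da).
\]
Then $\E D(\theta)\le\lambda^2|b|^2$ and $\E D(\theta+b)\ge(1-\lambda)^2|b|^2$. By the triangle inequality in $L^2(\alpha)$, the function $\sqrt D$ is $1$-Lipschitz. Fix $N\ge1$, and let $D_1=\min\{D,(N+1)^2|b|^2\}$ and $D_2=D-D_1$. With $\omega(b)=\int|\psi(y-b)-\psi(y)|\,dy$,
\[
\E[D_1(\theta+b)-D_1(\theta)]\le(N+1)^2|b|^2\omega(b).
\]
If $\sqrt{D(\theta)}\le N|b|$, then $D_2(\theta+b)=0$. Otherwise $D(\theta+b)\le(1+1/N)^2D(\theta)$. In both cases
\[
D_2(\theta+b)-D_2(\theta)\le\bigl((1+1/N)^2-1\bigr)D(\theta).
\]
Adding the two estimates gives
\[
(1-\lambda)^2\le(1+1/N)^2\lambda^2+(N+1)^2\omega(b).
\]
Translation is continuous in $L^1$, so $\omega(b)\to0$ as $b\to0$. Letting $b\to0$ and then $N\to\infty$ shows that $\liminf\lambda\ge\frac12$.\qed

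\subsection{Proof of Proposition \ref{prop:markov}}

Fix a WRP equilibrium with ex ante payoff $v$. Each period's state has distribution $\mu$, so $v\in\F$. Let $V^z$ denote menu values under the prior $\Pi(z,\cdot)$. Let $s_z$ be the infimum of the Sender's continuation payoffs, and $r_z$ the supremum of the Receiver's, when the previous state is $z$. The argument of Lemma \ref{lem:nec}, applied to each $z$, gives menus $K_z$ with
\begin{align*}
r_z&\le(1-\delta)V^z_R(K_z)+\delta\sum_{z'}\Pi(z,z')r_{z'},\\
s_z&\ge(1-\delta)V^z_S(K_z)+\delta\sum_{z'}\Pi(z,z')s_{z'}.
\end{align*}
Averaging under the stationary distribution yields
\[
v_R\le\sum_z\mu(z)V^z_R(K_z),\qquad v_S\ge\sum_z\mu(z)V^z_S(K_z).
\]
These conditions do not involve $\delta$. If the proposition failed, compactness would give menus and a point $v\in\F$ satisfying them with $v_R=\hat u_R$. Since $\Pi$ is strictly positive, each $K_z$ would contain $A^*$. Then
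\[
\E u_S(a^*(\theta),\theta)=v_S\ge\E\max_{a\in A^*}u_S(a,\theta),
\]
contrary to minimal conflict.\qed

\bigskip
\noindent\textbf{Correction to the statement of Proposition \ref{prop:quad}.} Its first sentence should read: ``In every dimension and for every prior, $\eta^*\le|b|^2/4$, and $\eta^*>0$ if and only if minimal conflict holds.'' This is what the proof establishes. With finitely many states and a small bias, for example, truth-telling is a one-shot equilibrium and $\eta^*=0$.

\end{document}
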